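\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\gk}{\mathrm{GK}}
\newcommand{\Alt}{\mathrm{Alt}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Primes dividing the Euler characteristic]{The primes dividing the Euler characteristic of an orientably regular map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Euler characteristic $\chi$ of a finite $(2,m,n)$-group $G$ has $x$ distinct prime divisors, and that $T$ is a non-abelian composition factor of $G$. Gill showed that, with finitely many exceptions for each $x$, the group $T$ has Lie type and rank $r\leq x$. For all but finitely many simple groups $T$, we determine exactly which sets of primes can be the set of prime divisors of $\chi$.

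We also prove that $r\leq x-(1+o(1))x/\log x$, uniformly in the field. For each rank we give a lower bound for $x$ over large fields which, under Schinzel's Hypothesis H, is within one of the truth. Finally, we deduce Gill's conjecture that $r<x$, with finitely many exceptions, when $G$ is almost simple.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ is a {\it $(2,m,n)$-group} if it comes with generators $g$ and $h$, of orders $m$ and $n$, whose product is an involution. These triples $(G,g,h)$ correspond to regular maps on compact orientable surfaces. The Euler characteristic of the surface is the even integer
\begin{equation}\label{e: chi}
\chi=\chi_G=-|G|\,\frac{mn-2m-2n}{2mn}=-\frac12\cdot\frac{|G|}{[m,n]}\cdot\frac{mn-2m-2n}{(m,n)},
\end{equation}
where $[m,n]$ and $(m,n)$ are the lowest common multiple and greatest common divisor. It is non-zero if $G$ is non-solvable.

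Let $x$ be the number of distinct primes dividing $\chi$, and let $T$ be a non-abelian composition factor of $G$. Gill \cite[Theorem 1.1]{gill} proved that, apart from finitely many possibilities for each $x$, the group $T$ is of Lie type and its rank $r$ is at most $x$. Here {\it rank} refers to the ambient algebraic group. He conjectured that $r<x$ when $G$ is almost simple. In this paper we find the least possible value of $x$ for every sufficiently large $T$, and we sharpen the bound on the rank.

\subsection{Results}

Write $\pi(k)$ for the set of primes dividing an integer $k$, and put $\pi(T)=\pi(|T|)$. The graph $\gk_c(T)$ has as vertices the primes in $\pi(T)$ whose Sylow subgroups are cyclic. Two vertices $t,t'$ are joined if $T$ has an element of order $tt'$. By a {\it component of $T$} we mean the vertex set of a connected component of this graph. The prime $2$ is never a vertex.

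\begin{thm}\label{t: main}
Let $T$ be a non-abelian finite simple group and $\Pi$ a finite set of primes. Consider the following statements.
\begin{itemize}
\item[(a)] For some $m$ and $n$, there is a finite $(2,m,n)$-group with composition factor $T$ and with $\pi(\chi)=\Pi$.
\item[(b)] The set $\pi(T)\setminus\Pi$ is contained in a union of at most two components of $T$.
\end{itemize}
Then {\rm (a)} implies {\rm (b)}. There is an absolute constant $C$ such that {\rm (b)} implies {\rm (a)} whenever $|T|>C$.
\end{thm}

Let $\xi(T)$ be the least value of $x$ among $(2,m,n)$-groups with composition factor $T$. For $|T|>C$ the theorem gives
\begin{equation}\label{e: xi}
\xi(T)=|\pi(T)|-c_1-c_2,
\end{equation}
where $c_1$ and $c_2$ are the sizes of the two largest components (zero if absent). Every $x\geq\xi(T)$ then occurs. The components are listed in \S\ref{s: graph}.

To state the bounds on the rank, let $\varpi(y)$ be the number of primes not exceeding $y$. For $r\geq2$ put
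$$\beta(r)=r+\varpi(r+2)-\kappa(r),\qquad
\kappa(r)=\begin{cases}1&\text{if } r\in\{2,3,4,7,8\},\\ 2&\text{otherwise.}\end{cases}$$
For $r=2,\dots,10$ the values of $\beta(r)$ are $3,5,6,7,8,10,11,12,13$.

\begin{thm}\label{t: rank}
Let $G$ be a finite $(2,m,n)$-group with $|\pi(\chi)|=x$. Let $T$ be a composition factor of $G$ of Lie type and rank $r\geq2$ over $\mathbb F_q$.
\begin{enumerate}
\item If $q$ is sufficiently large in terms of $r$, then $x\geq\beta(r)-1$. Moreover $x\geq\beta(r)$, unless one of $q-1$, $q$, $q+1$ has no prime divisor exceeding $r+2$.
\item If $r$ exceeds an absolute constant then, for every $q$,
$$x\geq \beta(r)-1-r\exp\left(-\frac{\log r}{105\log\log r}\right).$$
Hence $r\leq x-(1+o(1))x/\log x$ as $x\to\infty$, uniformly in $T$.
\item Under Hypothesis H, for every $r\geq2$ there are infinitely many primes $q$ with $\xi(PSL_{r+1}(q))=\beta(r)$.
\end{enumerate}
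\end{thm}

Thus, under Hypothesis H, neither the bound $x\geq\beta(r)$ in (1) nor the term $x/\log x$ in (2) can be improved. Part (3) is the only conditional statement in this paper. The first two parts settle Gill's conjecture, and show that the almost simple hypothesis is unnecessary from rank $3$ onwards.

\begin{cor}\label{c: conj}
There is a finite set $\mathcal F$ of simple groups, independent of $x$, with the following property. Let $T\notin\mathcal F$ be a composition factor of Lie type and rank $r$ of a finite $(2,m,n)$-group $G$ with $|\pi(\chi)|=x$. If $G$ is almost simple, or if $r\geq3$, then $r<x$.
\end{cor}

For each $x$, only finitely many simple groups not of Lie type occur, because $\xi(\Alt(k))=\varpi(k)-2$ for $k\geq17$ (see \S\ref{s: proof}).

The alternative in the corollary cannot simply be dropped. By \eqref{e: xi}, $\xi(SL_2(2^a))=1$ for all large $a$. Likewise $\xi(SL_3(2^a))=2$ whenever $2^a-1$ is a large Mersenne prime. So extending the corollary to all $G$ in rank $2$ would prove that there are only finitely many Mersenne primes.

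Two points remain open. We have not computed $C$, and we do not know whether any group fails the converse in Theorem~\ref{t: main}. Nor do we decide whether the value $\beta(r)-1$ is attained for infinitely many of the special $q$ in Theorem~\ref{t: rank}(1). By \eqref{e: xi}, this is now a question about the prime factors of cyclotomic values.

\subsection{The Literature}

To our knowledge, the bound in \cite{gill} has remained the best of its kind. Gill verified his conjecture for $x\leq2$ in \cite{gill,gillb}, and we use those results. Later work treats particular shapes of $\chi$: see \cite{cgs} for odd prime powers, \cite{lt} for products of two primes, and \cite{hlzz} for square-free values.

The implication from (a) to (b) is essentially Gill's argument \cite[\S3]{gill}. The description of the components follows the adjacency criteria of Vasil'ev and Vdovin \cite{vv}. The gain in Theorem~\ref{t: rank} comes from counting the primes up to $r+2$ separately from the primitive prime divisors.

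For the converse we must control the last factor in \eqref{e: chi}. Gill did this for $SL_2(8)$ by taking a product with a dihedral group \cite[\S4.1]{gill}. Products of two dihedral groups, and the identity $jk-j-k=(j-1)(k-1)-1$, appear in \cite{bns,cgs}. We combine these devices with Dirichlet's theorem, and we also use the homology covers of Macbeath \cite{macbeath}. Our generating pairs come from the probabilistic method of Liebeck and Shalev \cite{ls}, together with a mixing inequality for normal subsets which can be found in Skresanov's paper \cite{skresanov}.

\section{Background on groups and primes}\label{s: background}

All implied constants are absolute unless stated otherwise. We write $D_k$ for the dihedral group of order $k$, $\Phi_i$ for the $i$-th cyclotomic polynomial, and $\phi$ for Euler's function.

\begin{thm}\label{t: nt}
Let $q$ be a prime power.
\begin{enumerate}
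\item {\rm (Zsigmondy \cite{zsig})} If $i\geq3$ and $(i,q)\neq(6,2)$, then $q$ has order $i$ modulo some prime.
\item {\rm (Siegel \cite{siegel})} If $F\in\mathbb Z[X]$ has at least two distinct roots, then the greatest prime factor of $F(k)$ tends to infinity with $k$.
\item {\rm (Stewart \cite[Theorem 1.1]{stewart})} If $i$ exceeds an absolute constant, then $\Phi_i(q)$ has a prime factor greater than $i\exp(\log i/(104\log\log i))$.
\item {\rm (Ramanujan \cite{ram})} If $y\geq17$, then $(y/2,y]$ contains at least three primes.
\end{enumerate}
\end{thm}

For $\Phi_i(q)$, Stewart's constant depends only on the number of distinct primes dividing $q$, so it is absolute here. Part (4), and inspection for $r\leq14$, show that
\begin{equation}\label{e: kappa}
\kappa(r)=\min\bigl\{2,\ \#\{\ell\text{ prime}: (r+3)/2<\ell\leq r+2\}\bigr\}.
\end{equation}

{\it Hypothesis H} \cite{ss} is the following assertion. Let $F_0,\dots,F_k\in\mathbb Z[X]$ be irreducible with positive leading coefficients, and suppose that no prime divides every value of their product. Then they are simultaneously prime at infinitely many positive integers.

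Now let $T$ be a simple group of Lie type, of rank $r$ over $\mathbb F_q$ in characteristic $p$. For Suzuki and Ree groups we take $q$ to be an integer. We disregard $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$, which affect none of our statements. The {\it support} of an element of a classical group is the least codimension of an eigenspace of a lift, over the algebraic closure.

\begin{thm}\label{t: gp}
Let $\psi$ be a non-trivial irreducible character of $T$, and let $1\neq z\in T$.
\begin{enumerate}
\item {\rm (Gluck \cite{gluck})} $|\psi(z)|/\psi(1)=O(q^{-1/2})$.
\item {\rm (Larsen, Shalev and Tiep \cite[Theorem 1.2.1]{lst})} If $T$ is classical and $z$ has support at least $N$, then $|\psi(z)|/\psi(1)\leq q^{-\sqrt N/481}$.
\item {\rm (Guralnick, Larsen and Tiep \cite[Theorem 1.3]{glt})} The number of conjugacy classes of maximal subgroups of $T$ is $O((\log|T|)^3)$.
\item {\rm (\cite[Tables 5.2.A and 5.3.A]{kl})} Proper subgroups of $T$ have index at least $q^{cr}$, for an absolute constant $c>0$.
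\item {\rm (Guralnick and L\"ubeck \cite{gl})} The proportion of elements of $T$ of order divisible by $p$ is $O(1/q)$.
\end{enumerate}
\end{thm}

For the rest of this section, suppose that $r\geq2$ and that $T$ is not a Suzuki or Ree group. As in \cite[\S4.10]{gls}, write
$$|T|=\frac1d\,q^N\prod_{i\in I}\Phi_i(q)^{n_i}\quad(n_i\geq1),\qquad J=\{i\in I: n_i=1\}.$$
For an odd prime $t\neq p$, let $e(t)$ be the order of $q$ modulo $t$. Then $t$ divides $\Phi_i(q)$ exactly when $i=e(t)t^j$ for some $j\geq0$. Put $\sigma_i=\{t: e(t)=i\}$.

The Sylow $p$-subgroups of $T$ are non-cyclic. An odd prime $t\neq p$ divides $|T|$ if and only if $e(t)\in I$, and its Sylow subgroups are then cyclic if and only if $e(t)\in J$ \cite[Theorems 4.10.2 and 4.10.3]{gls}. Every element of order prime to $p$ lies in a maximal torus of $T$. Such a torus is abelian of order $\Psi(q)/d$, where $\Psi$ is a monic divisor of $\prod\Phi_i^{n_i}$ of degree $r$.

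For classical groups we define an integer $\delta$ and the {\it width} $w(i)$ of an index $i$.
\begin{itemize}
\item In type $A_r^\epsilon$ (linear for $\epsilon=1$, unitary for $\epsilon=-1$), let $\delta=r+1$, and let $w(i)$ be the least $k\geq1$ with $\Phi_i\mid X^k-\epsilon^k$. Each positive integer is the width of exactly one index.
\item In the other types, let $\delta=r$, and let $w(i)$ be the least $k\geq1$ with $\Phi_i\mid X^{2k}-1$. The indices of width $k$ are $2k$ and, if $k$ is odd, $k$.
\end{itemize}
Each $\Psi$ divides a product of factors $X^k-\epsilon^k$ (respectively $X^k\pm1$) whose degrees sum to $\delta$. The order formulae give the following facts.
\begin{itemize}
\item[(O1)] In the classical case, $I$ consists of the indices of width at most $\delta$, except that in types $D_r$ and ${}^2D_r$ some of width $r$ may be missing.
\item[(O2)] In the classical case, every $i\in I$ with $w(i)>\delta/2$ lies in $J$. The only other members of $J$ are the indices of width $r/2$ in type ${}^2D_r$.
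\item[(O3)] In the exceptional case, $\phi(i)>r/2$ for all $i\in J$.
\end{itemize}

\section{Bounding the rank}\label{s: bound}

\subsection{The prime graph}\label{s: graph}

We begin with the first half of Theorem~\ref{t: main}.

\begin{lem}\label{l: necessary}
If $T$ is a non-abelian composition factor of a finite $(2,m,n)$-group $(G,g,h)$, then $\pi(T)\setminus\pi(\chi)$ lies in a union of at most two components of $T$.
\end{lem}
\begin{proof}
Let $t\in\pi(T)\setminus\pi(\chi)$. Then $t$ is odd, and by \eqref{e: chi} it does not divide $|G|/[m,n]$. So $\langle g\rangle$ or $\langle h\rangle$ contains a Sylow $t$-subgroup of $G$.

Choose a chief factor $H/N\cong T^k$ of $G$. One of the cyclic groups $\langle gN\rangle\cap H/N$ and $\langle hN\rangle\cap H/N$ contains a Sylow $t$-subgroup of $H/N$. Hence $k=1$ and $t$ is a vertex of $\gk_c(T)$. The vertices dividing the order of one cyclic subgroup of $T$ are pairwise adjacent, and the result follows.
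\end{proof}

\begin{lem}\label{l: components}
Let $T$ be of Lie type.
\begin{enumerate}
\item If $r\geq2$ and $T$ is not a Suzuki or Ree group, then the components are the non-empty sets $\sigma_i$ with $i\in J$, with one modification: if $T={}^2D_r(q)$ and $r\equiv2\pmod4$, then $\sigma_{r/2}\cup\sigma_r$ is a single component.
\item Every component $\sigma$ equals $\pi(K)$ for a cyclic Hall subgroup $K$ of $T$. Unless $\sigma$ is $\{p\}$ or the union in {\rm (1)}, every maximal torus of order divisible by a prime in $\sigma$ contains a Hall $\sigma$-subgroup of $T$.
\item There is at least one component if $|T|$ is large, and there are at least three if $r$ is large.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be as in (1), and let $t\in\sigma_i$ with $i\in J$. By (O1)--(O3), $it^j\notin I$ for $j\geq1$, since its width exceeds $\delta$ or $\phi(it^j)>r$. Also $t\nmid d$, because an odd prime dividing $d$ has non-cyclic Sylow subgroups. So a maximal torus has order divisible by $t$ exactly when $\Phi_i\mid\Psi$. In that case it contains a Sylow $t'$-subgroup of $T$ for every $t'\in\sigma_i$.

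Suppose that $\Phi_i\Phi_j\mid\Psi$ for distinct $i,j\in J$. By (O3), $T$ is classical. If $\Phi_i$ and $\Phi_j$ divide different factors of the product described in \S\ref{s: background}, then $w(i)+w(j)\leq\delta$, so both widths are $\delta/2$.

If instead they divide the same factor, of degree $k$, then both widths divide $k$. They cannot both equal $k$, so one of them equals $k/2=\delta/2$. The factor is then $X^r-1$, and again both widths are $r/2$.

In either case $T={}^2D_r(q)$, with $r/2$ odd and $\{i,j\}=\{r/2,r\}$. This group does have a torus with $\Psi=(X^{r/2}-1)(X^{r/2}+1)$. This proves (1), and (2) for these groups.

In the remaining families the known maximal tori (see \cite{vv}) give (2) directly. The components are the non-empty sets of odd prime divisors of the following numbers.
$$\begin{array}{|c|l|}\hline
PSL_2(q)& q-1,\quad q+1,\quad\text{and } p \text{ if } q=p\\
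{}^2B_2(q)& q-1,\quad q\pm\sqrt{2q}+1\\
{}^2G_2(q)& q-1,\quad q+1,\quad q\pm\sqrt{3q}+1\\
{}^2F_4(q)& (q^2-q+1)/3,\quad q^2+q+1\pm\sqrt{2q}\,(q+1)\\ \hline
\end{array}$$
Part (3) follows from these descriptions and Theorem~\ref{t: nt}(1).
\end{proof}

\subsection{Applications to simple groups}

Call a prime {\it small} if it is at most $r+2$, and {\it large} otherwise.

\begin{prop}\label{p: count}
Let $T$ be a composition factor of a finite $(2,m,n)$-group with $|\pi(\chi)|=x$. Suppose that $T$ has Lie type and rank $r\geq2$, and is not a Suzuki or Ree group. Let $\theta$ be the number of members of the list
\begin{equation}\label{e: list}
q,\qquad \Phi_i(q)\quad(i\in I)
\end{equation}
with no large prime divisor. Then $x\geq\beta(r)-\theta$.
\end{prop}
\begin{proof}
If $i\in I$ then $\phi(i)\leq r$, so the prime divisors of $i$ are small. Hence a large prime dividing $\Phi_i(q)$ lies in $\sigma_i$. Choose one large prime divisor from each member of \eqref{e: list} that has one. This gives $|I|+1-\theta$ distinct primes in $\pi(T)$.

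Suppose first that $T$ is classical. By Lemmas \ref{l: necessary} and \ref{l: components}, at most two of the chosen primes fail to divide $\chi$, or at most three if $T={}^2D_r(q)$ with $r\equiv2\pmod4$. By (O1) we have $|I|\geq r+1$, and $|I|\geq r+2$ in the latter case, where $r\geq6$. So at least $r-\theta$ large primes divide $\chi$.

Now consider the small primes. Both $2$ and $p$ divide $\chi$, so let $\ell\neq p$ be small and odd. The width of $e(\ell)$ divides $\ell-1$ in type $A^\epsilon_r$, and divides $(\ell-1)/2$ otherwise. Thus $\ell\in\pi(T)$ by (O1).

Suppose that $\ell\nmid\chi$, so that $e(\ell)\in J$. In type $A_r^\epsilon$, (O2) forces $w(e(\ell))=\ell-1>(r+1)/2$, and distinct such primes lie in distinct components. By \eqref{e: kappa} and Lemma~\ref{l: necessary}, there are at most $\kappa(r)$ of them. In the other types, (O2) forces $\ell\geq r+1$, so there is at most one. Hence at least $\varpi(r+2)-\kappa(r)$ small primes divide $\chi$, and the bound follows.

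For exceptional groups it suffices to count primes with non-cyclic Sylow subgroups. We use the small primes in the following table, and the large primes chosen from $q$ and from $\Phi_i(q)$ for the listed $i$.
$$\begin{array}{|c|c|c|c|c|}\hline
T&\text{small primes}&\text{some } i \text{ with } n_i\geq2&x\geq&\beta(r)\\ \hline
G_2(q)&2,3&1,2&5-\theta&3\\
{}^3D_4(q),\ F_4(q)&2,3&1,2,3,6&7-\theta&6\\
E_6(q),\ {}^2E_6(q)&2,3,5,7&1,2,3,4,6&10-\theta&8\\
E_7(q)&2,3,5,7&1,2,3,4,6&10-\theta&10\\
E_8(q)&2,3,5,7&1,2,3,4,5,6&11-\theta&11\\ \hline
\end{array}$$
In every row the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: rank}(1) and (2)]
Fix $r$, and apply Theorem~\ref{t: nt}(2) to $X(X\pm1)$, to $X^2-1$, and to the $\Phi_i$ with $i\in I$ and $i\geq3$. For large $q$, at most one member of \eqref{e: list} lacks a large prime divisor, and it can only be $q-1$, $q$ or $q+1$. So Proposition~\ref{p: count} gives (1), except for Suzuki and Ree groups.

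For those groups $p$ is small, so we need only show that $x\geq\beta(r)-1$. The group ${}^2B_2(q)$ has three components, so $x\geq2$. The group ${}^2G_2(q)$ has non-cyclic Sylow $2$- and $3$-subgroups, so $x\geq2$. In ${}^2F_4(q)$, the Sylow subgroups are non-cyclic for $2$, $3$ and all primes dividing $q^4-1$. For large $q$, each of $q-1$, $q+1$ and $q^2+1$ has a large prime divisor, so $x\geq5$. This proves (1).

For (2), put $L(y)=\log y/\log\log y$ and $i_0=r\exp(-L(r)/105)$. As $r\to\infty$ we have $i_0\to\infty$ and $L(i_0)\sim L(r)$. Hence, for large $r$ and all $i\geq i_0$,
$$i\exp(L(i)/104)\geq i_0\exp(L(i_0)/104)>r+2.$$
By Theorem~\ref{t: nt}(3), $\theta\leq i_0+1$ for every $q$, and Proposition~\ref{p: count} gives the first inequality. Since $i_0=o(r/\log r)$, the prime number theorem yields $x\geq r+(1+o(1))r/\log r$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: conj}]
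By Theorem~\ref{t: rank}(2), $r<x$ once $r$ exceeds an absolute constant. For each remaining $r\geq3$ we have $\beta(r)-1>r$, so Theorem~\ref{t: rank}(1) leaves only finitely many $q$.

Finally, suppose that $G$ is almost simple and $x\leq r\leq2$. If $x=1$, there are finitely many possibilities for $T$ by \cite[Theorem 1.2]{gill}. If $x=2$, then $T$ is $PSL_2(q)$ or lies in a finite list, by \cite[Theorem 1.1]{gillb}. So finitely many groups of rank $2$ occur.
\end{proof}

\section{Euler characteristic with prescribed prime divisors}\label{s: construct}

\subsection{Covers}

We first show that the last factor in \eqref{e: chi} can be made harmless by passing to a cover.

\begin{lem}\label{l: arithmetic}
Let $a,b,E,s$ be pairwise coprime positive integers, with $a,b$ odd and $s$ prime. There are positive multiples $y_1,y_2$ of $E$, with $y_1\equiv1\pmod a$ and $y_2\equiv1\pmod b$, such that $aby_1y_2-ay_1-by_2$ is a power of $u=sE^2$.
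\end{lem}
\begin{proof}
Write $\phi(b^3)=2^fk$ with $k$ odd, so that $b^2\mid k$. Put $U=u^k$ and $R=2^{f+1}b^2$. Write $U+1=A_0B_0$, where $\pi(A_0)\subseteq\pi(b)$ and $(B_0,b)=1$. Now $U^{2^{f+1}}\equiv1$ modulo $[A_0,b]$, and raising to the power $b^2$ gives
\begin{equation}\label{e: period}
U^R\equiv1\pmod{A_0b^2}.
\end{equation}

Call a prime $\ell\nmid abEs$ {\it good} if $\ell\equiv3\pmod4$, $s$ is a non-residue modulo $\ell$, and no prime $t\mid b$ divides $\ell-1$ to a higher power than it divides $b^2$. For such $\ell$, the number $-u$ is a square modulo $\ell$, so its order divides the odd number $(\ell-1)/2$. The order of $-U=(-u)^k$ modulo $\ell$ is therefore prime to $R$.

Put $Q=Ea^2b^2$, which is prime to $s$. A reduced class $\rho$ modulo $Q$ contains infinitely many good primes, unless $4\mid Q$ and $\rho\equiv1\pmod4$. Indeed, the three conditions can be met by choosing suitable classes modulo $4s$ and $b^3$, using quadratic reciprocity, and Dirichlet's theorem then applies. In the excluded case, both $-1$ and $-\rho$ contain infinitely many good primes. So every reduced class modulo $Q$ contains a good prime or a product of two distinct good primes.

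Choose such a number $L$ with
$$A_0L\equiv-1\pmod E,\qquad A_0L\equiv a-1\pmod{a^2},\qquad (b-1)L\equiv B_0\pmod{b^2}.$$
Choose a positive integer $j\equiv1\pmod R$ divisible by the order of $-U$ modulo each prime factor of $L$. As $j$ is odd, $L$ divides $U^j+1$. By \eqref{e: period}, $U^j+1\equiv A_0B_0\pmod{A_0b^2}$. Hence
$$U^j+1=AB,\qquad\text{where } A=A_0L\ \text{ and }\ B\equiv b-1\pmod{b^2}.$$
Since $E\mid U$ and $A\equiv-1\pmod E$, we also have $B\equiv-1\pmod E$.

Now $y_1=(A+1)/a$ and $y_2=(B+1)/b$ satisfy the required congruences, and $aby_1y_2-ay_1-by_2=AB-1=U^j$.
\end{proof}

\begin{prop}\label{p: cover}
Let $(S,g,h)$ be a finite $(2,m,n)$-group. Let $\Pi$ be a finite set of primes containing $2$ and all prime divisors of $|S|/[m,n]$ and of $(m,n)$. Suppose that some $s\in\Pi$ does not divide $mn$. Then $S$ is a quotient of a finite $(2,m',n')$-group with $\chi<0$ and $\pi(\chi)=\Pi$.
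\end{prop}
\begin{proof}
Let $a$ and $b$ be the largest divisors of $m$ and $n$ with no prime factor in $\Pi$, and put $E=mn/(ab)$. Lemma~\ref{l: arithmetic} applies, and gives $y_1,y_2$ such that $v=aby_1y_2-ay_1-by_2$ is positive with $\pi(v)\subseteq\Pi$.

Let $D_{4y_i}$ be generated by a rotation $\rho_i$ of order $2y_i$ and a reflection $\tau_i$. Let $G$ be the subgroup of $S\times D_{4y_1}\times D_{4y_2}$ generated by
$$g'=(g,\rho_1,\tau_2),\qquad h'=(h,\tau_1,\rho_2).$$
Then $G$ projects onto $S$, and $g'h'$ is an involution. Since $m/a$ divides $y_1$ and $(a,2y_1)=1$, the order of $g'$ is $m'=2ay_1$. Similarly $h'$ has order $n'=2by_2$. By \eqref{e: chi},
$$\chi_G=-\frac{|G|\,v}{2aby_1y_2}<0.$$
As $|G|$ divides $16y_1y_2|S|$, the integer $\chi_G$ divides $8v|S|/(ab)$. Therefore $\pi(\chi_G)\subseteq\Pi$.

It remains to introduce any missing primes. Write $G=\Gamma/\Lambda$, where $\Gamma$ is the $(2,m',n')$ triangle group. Then $\Lambda$ is a surface group with abelianization $\mathbb Z^{2-\chi_G}$. Let $c$ be the product of the primes in $\Pi$. The group $\Gamma/[\Lambda,\Lambda]\Lambda^c$ is a finite $(2,m',n')$-group with Euler characteristic $c^{2-\chi_G}\chi_G$, as required.
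\end{proof}

\subsection{Generating pairs}

The {\it density} of a subset $X$ of $T$ is $|X|/|T|$. The subset is {\it normal} if it is a union of conjugacy classes.

\begin{prop}\label{p: generate}
Let $T$ be a sufficiently large simple group of Lie type, and let $X,Y$ be normal subsets of density at least $(\log|T|)^{-3}$. Then there are $g\in X$ and $h\in Y$ such that $\langle g,h\rangle=T$ and $gh$ is an involution.
\end{prop}
\begin{proof}
We first choose an involution $z$. If $r<40$, take any involution. Otherwise $T$ is classical, and its matrix cover contains a subgroup $SL_k(p)$ with $k\geq r/2$, acting naturally on a subspace. Take the image of a permutation matrix in this subgroup that is a product of $2\lfloor k/4\rfloor$ disjoint transpositions. Its support is at least $r/5$.

Let $\lambda$ be the maximum of $|\psi(z)|/\psi(1)$ over the non-trivial irreducible characters $\psi$. Theorem~\ref{t: gp}(1),(2) give $\lambda=O(q^{-c\sqrt r})$ for some absolute $c>0$. Since $\log|T|=O(r^2\log q)$, it follows that $\lambda=o((\log|T|)^{-9})$ as $|T|\to\infty$. The same estimate holds for $|T:M|^{-1}$, uniformly over proper subgroups $M$, by Theorem~\ref{t: gp}(4).

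Choose $g\in T$ and $z'\in z^T$ independently and uniformly, and put $h=g^{-1}z'$. Expand the indicator functions of $X^{-1}$ and $Y$ as $\sum a_\psi\psi$ and $\sum b_\psi\psi$. The average of $\psi(yz')$ over $z'$ is $\psi(y)\psi(z)/\psi(1)$. So orthogonality and the Cauchy--Schwarz inequality give
$$\Pr(g\in X,\ h\in Y)=\sum_\psi\overline{a_\psi}\,b_\psi\frac{\psi(z)}{\psi(1)}\geq\frac{|X||Y|}{|T|^2}-\lambda\geq(1-o(1))(\log|T|)^{-6}.$$

If $\langle g,h\rangle\neq T$, then $g$ and $z'$ lie in a common maximal subgroup $M$. Let $\psi_M$ be the permutation character on the cosets of $M$. It contains the trivial character once, so
$$\frac{|z^T\cap M|}{|z^T|}=\frac{\psi_M(z)}{\psi_M(1)}\leq\frac1{|T:M|}+\lambda.$$
Now $M$ has $|T:M|$ conjugates, and each contains $g$ with probability $|T:M|^{-1}$. Summing over the conjugacy classes of maximal subgroups, and using Theorem~\ref{t: gp}(3), we obtain
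$$\Pr(\langle g,h\rangle\neq T)\leq\sum_{[M]}\left(\frac1{|T:M|}+\lambda\right)=o((\log|T|)^{-6}).$$
For large $T$ this is smaller than the first probability, so a suitable pair exists.
\end{proof}

For a component $\sigma$, let $X_\sigma$ be the set of elements whose order is divisible by the order of a Hall $\sigma$-subgroup. Every vertex of $\gk_c(T)$ that divides the order of such an element lies in $\sigma$.

\begin{lem}\label{l: density}
If $T$ is of Lie type and $\sigma\neq\{p\}$ is a component, then $X_\sigma$ has density at least $c(\log|T|)^{-2}$, for an absolute constant $c>0$.
\end{lem}
\begin{proof}
Let $K=\langle y\rangle$ be a cyclic Hall $\sigma$-subgroup. By the Schur--Zassenhaus theorem, $C_T(K)=K\times K_1$ with $|K_1|$ prime to $|K|$. So exactly $|T:N_T(K)|\,\phi(|K|)\,|K_1|$ elements have $\sigma$-part generating a conjugate of $K$. These elements lie in $X_\sigma$ and have density
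$$\frac{\phi(|K|)}{|K|}\cdot\frac1{|N_T(K):C_T(K)|}.$$
The first factor is at least $1/(1+\log_2|T|)$. As $r^2=O(\log|T|)$, it suffices to show that $O(r^2)$ powers of $y$ are conjugate to $y$.

Conjugate elements of a maximal torus of the algebraic group are conjugate under the Weyl group. This deals with $r\leq8$, so let $T$ be classical with $r>8$.

Since $(|K|,d)=1$, the element $y$ has a unique lift $\hat y$ of the same order in the matrix cover, and conjugate powers of $y$ lift to conjugate powers of $\hat y$. The torus containing $\hat y$ lies in a product of cyclic groups, one for each factor $X^k\pm1$ described in \S\ref{s: background}. By (O2), $\hat y$ projects trivially to those with $k<\delta/2$, and so to all but at most two.

Hence $\hat y$ has eigenvalues $\mu_1,\mu_2$ that together generate the group of $|K|$-th roots of unity. If $\hat y^j$ is conjugate to $\hat y$, then $\mu_1^j$ and $\mu_2^j$ are eigenvalues of $\hat y$, and they determine $j$ modulo $|K|$. There are at most $(2r+1)^2$ possibilities.
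\end{proof}

\subsection{Proof of Theorem~\ref{t: main}}\label{s: proof}

By Lemma~\ref{l: necessary}, it remains to deduce (a) from (b) for large $T$. By the classification of finite simple groups, $T$ is alternating or of Lie type. Choose distinct components $\sigma,\sigma'$ whose union contains $\pi(T)\setminus\Pi$. If there is only one component, call it $\sigma$ and put $\sigma'=\emptyset$.

We shall find a $(2,m,n)$-group $(S,g,h)$, containing $T$ with index at most $2$, with these properties:
\begin{enumerate}
\item[(i)] for $t\in\sigma$, the full power of $t$ in $|T|$ divides $m$, and $t\nmid n$;
\item[(ii)] for $t\in\sigma'$, the full power of $t$ in $|T|$ divides $n$, and $t\nmid m$;
\item[(iii)] some $s\in\pi(T)\setminus(\sigma\cup\sigma')$ does not divide $mn$.
\end{enumerate}
Since $\Pi$ contains $\pi(T)\setminus(\sigma\cup\sigma')$, Proposition~\ref{p: cover} then gives (a).

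\smallskip
{\it Case 1: $T=\Alt(k)$ with $k\geq17$.} The components are the singletons $\{\ell\}$ with $\ell$ prime and $k/2<\ell\leq k$. There are at least three, by Theorem~\ref{t: nt}(4). Say $\sigma=\{\ell\}$ and $\sigma'=\{\ell'\}$ with $\ell'<\ell$.

Let $\gamma=(1,2,\dots,k)$ and $\tau'=(2,\ell'+2)$. Let $\tau=(1,\ell+1)$ if $\ell<k$, and $\tau=1$ otherwise. Put $g=(\gamma\tau)^{-1}$ and $h=\gamma\tau'$. Then $gh=\tau\tau'$ is a transposition or a double transposition.

The cycles of $g$ have lengths $\ell$ and $k-\ell$ (omitting $0$), and those of $h$ have lengths $\ell'$ and $k-\ell'$. So $S=\langle g,h\rangle$ is transitive. It contains an $\ell'$-cycle, and $\ell'$ is a prime exceeding $k/2$, so it is primitive. A primitive group of degree greater than $8$ with a transposition or a double transposition contains the alternating group \cite[\S3.3]{dm}. Properties (i) and (ii) hold, and a third prime in $(k/2,k]$ gives (iii).

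Together with Lemma~\ref{l: necessary}, this shows that $\xi(\Alt(k))=\varpi(k)-2$.

\smallskip
{\it Case 2: $T=PSL_2(p)$ and one of the chosen components, say $\sigma$, is $\{p\}$.} Then $\sigma'=\pi(n)$, where $n>1$ is the odd part of $p-1$ or of $p+1$. Let $\alpha$ be the trace of an element of order $n$ in $SL_2(p)$, so that $\alpha\neq0,\pm2$. Put
$$g=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad z=\begin{pmatrix}0&\alpha^{-1}\\-\alpha&0\end{pmatrix},\qquad h=g^{-1}z.$$
The matrix $h$ has trace $\alpha$, and hence order $n$. The matrices $g$ and $zgz^{-1}$ generate $SL_2(p)$. So the images of $g$ and $h$ make $T$ a $(2,p,n)$-group, and we take $s=2$.

\smallskip
{\it Case 3: all other groups of Lie type.} If there are at least three components, apply Proposition~\ref{p: generate} to $X_\sigma$ and $X_{\sigma'}$, which is permitted by Lemma~\ref{l: density}. Take $s$ in a third component.

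Otherwise $r$ is bounded, by Lemma~\ref{l: components}(3), so $\log|T|=O(\log q)$. Suppose that $\sigma'\neq\emptyset$. Remove from $X_\sigma$ and $X_{\sigma'}$ the elements of order divisible by $p$. By Theorem~\ref{t: gp}(5), the remaining sets are still dense enough for Proposition~\ref{p: generate}. Take $s=p$.

Finally, suppose that $\sigma$ is the only component. It is not the union in Lemma~\ref{l: components}(1), since ${}^2D_r(q)$ also has the component $\sigma_{2r}$. Fix a Sylow subgroup $P$ for some prime in $\sigma$. By Lemma~\ref{l: components}(2), an element whose order is prime to $p$ and divisible by a prime in $\sigma$ lies in a conjugate of $C_T(P)$.

Burnside's normal complement theorem gives $N_T(P)\neq C_T(P)$, so these conjugates cover at most half of $T$. The set $Y$ of elements whose order has no prime factor in $\sigma\cup\{p\}$ therefore has density at least $1/2-O(1/q)$. Apply Proposition~\ref{p: generate} to $Y$ and the set of elements of $X_\sigma$ of order prime to $p$, and again take $s=p$. \qed

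\subsection{An infinite family in each rank}

\begin{proof}[Proof of Theorem~\ref{t: rank}(3)]
Choose an odd integer $q_0>1$ that is a primitive root modulo every odd small prime. For $1\leq i\leq r+1$, let $c_i$ be the largest divisor of $\Phi_i(q_0)$ composed of small primes. Let $M$ be the product of all the $c_i$ and all the small primes. Put
$$F_0(X)=q_0+MX,\qquad F_i(X)=\Phi_i(q_0+MX)/c_i\quad(1\leq i\leq r+1).$$
These polynomials have integer coefficients and are irreducible over $\mathbb Q$. Modulo a small prime, each is a non-zero constant. If $\ell$ is large, choose $X$ so that $F_0(X)$ is a primitive root modulo $\ell$. Its order exceeds $r+1$, so $\ell$ divides no $F_i(X)$.

Hypothesis H now gives infinitely many $X$ for which $q=F_0(X)$ and all the $t_i=F_i(X)$ are large primes. They are distinct, since $e(t_i)=i$. For $T=PSL_{r+1}(q)$ we therefore have $|\pi(T)|=\varpi(r+2)+r+2$.

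By Lemma~\ref{l: components}, the components are the sets $\sigma_i$ with $(r+1)/2<i\leq r+1$. Here $\sigma_i=\{t_i,i+1\}$ if $i+1$ is prime, and $\sigma_i=\{t_i\}$ otherwise. By \eqref{e: kappa}, the two largest components contain $2+\kappa(r)$ primes between them. For large $q$, formula \eqref{e: xi} gives $\xi(T)=\beta(r)$.
\end{proof}

\end{document}
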